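\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{A short proof of the degree sum theorem for perfect matchings in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a 3-uniform hypergraph with no isolated vertex whose order $n$ is a multiple of $3$. Zhang, Zhao and Lu proved, for large $n$, that $H$ has a perfect matching if every two vertices lying in a common edge have degree sum greater than $\frac23n^2-\frac83n+2$. We give a short, self-contained proof that uses only the pigeonhole principle and works for every $n$. The same counting also shortens the proof of their stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$3$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of triples of vertices, called edges. A \emph{matching} is a set of disjoint edges, and it is \emph{perfect} if its union is $V(H)$. We write $\deg(v)$ for the number of edges through a vertex $v$, and $\delta_1(H)$ for the smallest of these numbers.

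Suppose that the order $n$ of $H$ is a multiple of $3$. An early theorem of Daykin and H\"aggkvist \cite{DH} gives a perfect matching when $\delta_1(H)\ge\frac23\binom{n-1}2$. Using the absorbing method, H\`an, Person and Schacht \cite{HPS} showed that the asymptotically correct constant is $5/9$. The exact threshold for large $n$ was found by K\"uhn, Osthus and Treglown \cite{KOT} and by Khan \cite{Khan}.

Zhang, Zhao and Lu \cite{ZZL} studied a degree sum version of this problem. Two distinct vertices are \emph{adjacent}, or \emph{neighbors}, if they lie in a common edge. Let $\sigma_2'(H)$ be the minimum of $\deg(u)+\deg(v)$ over all adjacent $u,v$. Take disjoint sets $S$ and $T$ with $|S|=n/3+1$ and $|T|=2n/3-1$, and let $H^*$ consist of the triples in $S\cup T$ with at most one vertex in $S$. For $n\ge6$, this $3$-graph has neither an isolated vertex nor a perfect matching, and
\begin{equation}\label{eq:star}
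\sigma_2'(H^*)=\binom{n-1}2+\binom{2n/3-1}2-\binom{n/3+1}2=\frac23n^2-\frac83n+2.
\end{equation}
The main result of \cite{ZZL} says that no such $3$-graph does better when $n$ is sufficiently large. We prove it with no lower bound on $n$.

\begin{theorem}\label{thm:main}
Let $n$ be a positive multiple of $3$. Every $3$-graph $H$ on $n$ vertices with no isolated vertex and with $\sigma_2'(H)>\frac23n^2-\frac83n+2$ has a perfect matching.
\end{theorem}

In \cite{ZZL}, the case of large $n$ is deduced from the following stability theorem.

\begin{theorem}[\cite{ZZL}]\label{thm:stab}
There is $\varepsilon>0$ with the following property. Let $n$ be a sufficiently large multiple of $3$, and let $H$ be a $3$-graph on $n$ vertices with no isolated vertex and no perfect matching. If $\sigma_2'(H)>(2/3-\varepsilon)n^2$, then $H$ is a subgraph of $H^*$.
\end{theorem}

The proof in \cite{ZZL} combines the theorem of H\`an, Person and Schacht with three extremal lemmas and a case analysis involving six small constants. Wang and Zhang \cite{WZ} gave a second proof, based on an absorbing lemma, which lowers the bound in Theorem~\ref{thm:stab} to $(3/5+o(1))n^2$. The extension to smaller matchings in \cite{ZZL2} uses Theorem~\ref{thm:stab} as a tool. See \cite{LLWZ} for an asymptotic rainbow version, and \cite{BPR,GKLY,WX} for a different condition, in which degrees are summed over non-edges.

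Our proof of Theorem~\ref{thm:main} needs no absorption, stability or asymptotic estimates, and it quotes no other result. It does borrow ideas. From \cite{ZZL} we take the plan of covering the vertices of small degree first and then bounding the degree sum of three uncovered vertices. The count in Lemma~\ref{lem:count} is of a classical kind: it yields the bound of Daykin and H\"aggkvist, and its main estimate is a case of an observation of Aharoni and Howard \cite{AH} that is also used in \cite{ZZL}. The fact that any seven edges of $K_{3,3}$ contain a perfect matching is used for this kind of problem in \cite{KOT}. The new ingredient is Lemma~\ref{lem:key}, which applies the count to four triples at once and so reaches the exact bound.

Section 2 outlines the argument and proves two easy lemmas. Lemma~\ref{lem:key} is proved in Section 3 and Theorem~\ref{thm:main} in Section 4. Section 5, which is not needed for Theorem~\ref{thm:main}, gives a short proof of Theorem~\ref{thm:stab}; like the original, that proof uses \cite{HPS}. We close with some remarks in Section 6.

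\medskip
\noindent{\bf Notation:}
Throughout, $H$ is a $3$-graph on a set $V$ of $n=3s$ vertices, and
\[
D=(s-1)(3s-1),\qquad\text{so that}\qquad 2D=\frac23n^2-\frac83n+2 .
\]
We abbreviate $\{x,y\}$ and $\{x,y,z\}$ to $xy$ and $xyz$, and $\deg(xy)$ is the number of edges containing $xy$. For a set $A\subseteq V$ and a triple $X=xyz$, put
\[
d(A)=\sum_{v\in A}\deg(v),\qquad c(X)=\deg(xy)+\deg(xz)+\deg(yz).
\]
A set of vertices is \emph{independent} if no two of its vertices are adjacent, and \emph{matchable} if it is a union of disjoint edges. Subscripts of vertices are read modulo $3$.

\section{Preliminaries and proof outline}

Let $\mathcal P$ be a partition of $V$ into $s$ triples, which need not be edges. A part $X$ is \emph{blocked in $\mathcal P$} if no union of parts that includes $X$ is matchable. In particular, $X$ is not an edge. A triple is \emph{blocked} if it is blocked in some partition.

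Suppose that $H$ is a counterexample to Theorem~\ref{thm:main}. We reach a contradiction in two steps.

\medskip
\noindent{\bf Step 1.} We find a blocked triple $X$ with $d(X)>3D$. For this we apply the next lemma to the set of vertices of degree at most $D$. The degree condition will exclude outcome (iii).

\begin{lemma}\label{lem:find}
Suppose that $H$ has no perfect matching. Let $W$ be an independent set of size $t\le s$, and let $U=V\setminus W$. Then there is a blocked triple $X$ of one of the following forms:
\begin{itemize}
\item[(i)] $X\subseteq U$;
\item[(ii)] $X=wuu'$, where $u,u'\in U$, and $w\in W$ is adjacent to $u$;
\item[(iii)] $X=wuu'$, where $u,u'\in U$, and $w\in W$ has at most $2t-2$ neighbors.
\end{itemize}
\end{lemma}

\begin{proof}
If some matching covers $W$, let $M$ be a largest such matching, and let $X$ consist of three uncovered vertices. Then (i) holds.

Otherwise, let $M$ be a matching that covers as many vertices of $W$ as possible, and discard its edges that miss $W$. Let $w\in W$ be uncovered. Now $M$ covers at most $2t-2$ vertices of $U$, while $|U|=3s-t\ge2t$. Choose distinct uncovered vertices $u,u'\in U$, with $u$ adjacent to $w$ if possible, and let $X=wuu'$. All neighbors of $w$ lie in $U$, so (ii) or (iii) holds.

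In both cases, extend $M\cup\{X\}$ to a partition $\mathcal P$ of $V$ into triples. Suppose that some union of parts including $X$ is matchable. Adding the edges of $M$ outside this union gives a matching that covers $X$ and all the vertices of $M$, contrary to the choice of $M$. So $X$ is blocked in $\mathcal P$.
\end{proof}

\noindent{\bf Step 2.} We show that there is no such triple.

\begin{lemma}\label{lem:key}
If $\sigma_2'(H)>2D$, then every blocked triple $X$ satisfies $d(X)\le3D$.
\end{lemma}

Step 2 rests on the following count.

\begin{lemma}\label{lem:count}
Every blocked triple $X$ satisfies $d(X)\le9(s-1)^2+c(X)$ and $c(X)\le9(s-1)$.
\end{lemma}

\begin{proof}
Let $X=x_1x_2x_3$ be blocked in $\mathcal P$. Since $X$ is not an edge, $d(X)-c(X)$ is the number of edges that meet $X$. Each of these edges meets one or two other parts.

Let $Y$ be another part. The $18$ triples in $X\cup Y$ other than $X$ and $Y$ form nine complementary pairs. As $X\cup Y$ is not matchable, at most nine of them are edges. Summing over $Y$ gives, in particular, $c(X)\le9(s-1)$.

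Let $Y=y_1y_2y_3$ and $Z=z_1z_2z_3$ be two other parts. The $27$ triples that meet each of $X,Y,Z$ split into the nine families
\[
\{x_iy_{i+j}z_{i+k}: i=1,2,3\},\qquad j,k\in\{1,2,3\}.
\]
Each family partitions $X\cup Y\cup Z$ and therefore contains a non-edge. So at most $18$ of these triples are edges. Altogether,
\[
d(X)-c(X)\le9(s-1)+18\binom{s-1}2=9(s-1)^2.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

Since $3D=9(s-1)^2+6(s-1)$, Lemma~\ref{lem:count} shows that
\begin{equation}\label{eq:c}
c(X')\ge d(X')-3D+6(s-1)\qquad\text{for every blocked triple }X'.
\end{equation}
Suppose that $X=x_1x_2x_3$ is blocked in $\mathcal P$ and $d(X)>3D$. Then $c(X)>6(s-1)$. Hence, for some other part $Y=y_1y_2y_3$, at least seven of the nine triples $(X\setminus\{x_i\})\cup\{y_j\}$ are edges. Divide these nine triples into three classes according to $j-i$ modulo $3$. One class consists entirely of edges, so after relabeling $Y$ we have
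\begin{equation}\label{eq:edges}
y_1x_2x_3,\quad x_1y_2x_3,\quad x_1x_2y_3\ \in E(H).
\end{equation}
Let $A=X\cup Y$. Consider $X$ and the complements in $A$ of these three edges:
\[
X_0=x_1x_2x_3,\qquad X_1=x_1y_2y_3,\qquad X_2=y_1x_2y_3,\qquad X_3=y_1y_2x_3.
\]

All four triples are blocked. To see this for $X_i$ with $i\ge1$, replace the parts $X,Y$ of $\mathcal P$ by $X_i$ and the edge $A\setminus X_i$. Suppose that some union of parts of the new partition includes $X_i$ and is matchable. Add the edge $A\setminus X_i$ if it is not already there. The result is a matchable union of parts of $\mathcal P$ that includes $X$, which is impossible.

By \eqref{eq:edges}, the pairs $x_1y_2$, $x_2y_3$ and $x_3y_1$ are adjacent, so $d(A)>6D$. Every vertex of $A$ lies in exactly two of the $X_i$, so $\sum_{i=0}^3d(X_i)=2d(A)>12D$. Summing \eqref{eq:c} over the four triples, we get
\[
\sum_{i=0}^3c(X_i)>24(s-1).
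\]
The left side is the sum of $\deg(p)$ over the twelve pairs $p\subseteq A$ other than $x_1y_1$, $x_2y_2$, $x_3y_3$. These pairs form four partitions of $A$:
\[
\{x_1y_2,\,x_2y_3,\,x_3y_1\},\quad
\{x_1x_2,\,x_3y_2,\,y_1y_3\},\quad
\{x_2x_3,\,x_1y_3,\,y_1y_2\},\quad
\{x_1x_3,\,x_2y_1,\,y_2y_3\}.
\]
For one of them, say $\{p_1,p_2,p_3\}$, there are thus more than $6(s-1)$ edges of the form $p_i\cup\{v\}$. The vertex $v$ lies in $A$ or in one of the $s-2$ parts of $\mathcal P$ outside $A$. One of these $s-1$ sets therefore accounts for at least seven edges.

If this set is $A$, note that the twelve triples $p_i\cup\{v\}$ with $v\in A\setminus p_i$ form six complementary pairs in $A$. One pair consists of two edges, so $A$ is matchable. If it is a part $Z=z_1z_2z_3$, note that the nine triples $p_i\cup\{z_j\}$ form three partitions of $A\cup Z$, according to $j-i$ modulo $3$. One partition consists of three edges, so $A\cup Z$ is matchable. Either way $X$ is not blocked in $\mathcal P$, a contradiction. \qed

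\section{Proof of Theorem \ref{thm:main}}

The case $s=1$ is trivial, so let $s\ge2$, and suppose that $H$ has no perfect matching. Let $W=\{v\in V:\deg(v)\le D\}$ and $t=|W|$. Since $\sigma_2'(H)>2D$, the set $W$ is independent.

Suppose that $w\in W$ has at most $k$ neighbors. Then $\deg(w)\le\binom k2$. As $w$ is not isolated, it has a neighbor $u\notin W$. No edge through $u$ contains two vertices of $W$, so
\begin{equation}\label{eq:nbr}
\sigma_2'(H)\le\deg(u)+\deg(w)\le\binom{n-1}2+\binom k2-\binom t2 .
\end{equation}
If $t\ge s+1$, we may take $k=2s-1$, and then \eqref{eq:star} and \eqref{eq:nbr} give $\sigma_2'(H)\le2D$. Hence $t\le s$, and Lemma~\ref{lem:find} provides a blocked triple $X$.

In outcome (iii) we have $1\le t\le s$ and may take $k=2t-2$. But
\[
\binom{2t-2}2-\binom t2=\frac{3(t-1)(t-2)}2\le\frac{(3s-1)(s-2)}2=2D-\binom{n-1}2,
\]
so \eqref{eq:nbr} again gives $\sigma_2'(H)\le2D$, a contradiction. In outcome (i), all three vertices of $X$ have degree greater than $D$. In outcome (ii), we have $\deg(w)+\deg(u)>2D$ and $\deg(u')>D$. In both cases $d(X)>3D$, contradicting Lemma~\ref{lem:key}. \qed

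\section{Proof of Theorem \ref{thm:stab}}

Here Lemma~\ref{lem:key} is replaced by the following result.

\begin{theorem}[H\`an, Person and Schacht \cite{HPS}]\label{thm:hps}
For every $\gamma>0$ and every sufficiently large multiple $m$ of $3$, each $3$-graph $G$ on $m$ vertices with $\delta_1(G)\ge(5/9+\gamma)\binom m2$ has a perfect matching.
\end{theorem}

Let $\varepsilon=10^{-7}$, and let $H$ satisfy the hypotheses of Theorem~\ref{thm:stab}. Every vertex has a neighbor, whose degree is less than $n^2/2$, so $\delta_1(H)>0.16n^2$. The set $W=\{v:\deg(v)\le(1/3-\varepsilon/2)n^2\}$ is independent. Put $t=|W|$ and $U=V\setminus W$. If $t\ge s+1$, then $H$ is a subgraph of $H^*$. We assume $t\le s$ and derive a contradiction.

Let $X$ be given by Lemma~\ref{lem:find}, and let $\mathcal P$ be a partition in which it is blocked. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:upper}
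d(X)\le9s(s-1)<n^2.
\end{equation}

Suppose that outcome (iii) holds. Inequality \eqref{eq:nbr} is valid for any independent set, and with $k=2t-2$ it gives $(2/3-\varepsilon)n^2<n^2/2+3t^2/2$. Thus $t>0.33n$. Consequently, a vertex with no neighbor in $W$ has degree at most $\binom{n-t}2<0.23n^2$. It follows that all vertices of $W$ have degree less than $0.23n^2$, and that every vertex of $U$ has a neighbor in $W$. So all vertices of $U$ have degree greater than $0.43n^2$, and $d(X)>(0.16+2\cdot0.43)n^2$, contrary to \eqref{eq:upper}.

Hence (i) or (ii) holds, and $d(X)>(1-3\varepsilon/2)n^2$. Let $L=\{v:\deg(v)\le0.3n^2\}\subseteq W$. We claim that at least two vertices of $X$ have no neighbor in $L$. Whenever two vertices of $X$ have degree sum greater than $(2/3-\varepsilon)n^2$, the third has degree less than $(1/3+\varepsilon)n^2$ by \eqref{eq:upper}, which is too small for a neighbor of a vertex of $L$. This applies to every vertex of $X$ in (i), and to $u'$ in (ii). In (ii), the vertex $w$ also has no neighbor in $L$, since $W$ is independent. The claim follows.

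Let $q$ be the number of parts of $\mathcal P$ other than $X$ that meet $L$. For any two such parts $Y,Z$, the claim shows that at most $4+4+9=17$ edges meet each of $X,Y,Z$. Using $17$ in place of $18$ for these pairs in the proof of Lemma~\ref{lem:count}, we obtain
\[
(1-3\varepsilon/2)n^2<d(X)<n^2-\binom q2.
\]
Therefore $q\le\sqrt{3\varepsilon}\,n+1$, and $|L|\le3q+3<0.002n$ for large $n$.

Given a set of at most $0.006n$ vertices, any other vertex lies in at most $0.006n^2$ edges that meet the set. Since $\delta_1(H)>0.16n^2$, we can greedily cover $L$ by a matching $M$ with at most $0.006n$ vertices. Deleting these vertices leaves a $3$-graph of minimum degree greater than $0.294n^2>0.58\binom n2$. It has a perfect matching by Theorem~\ref{thm:hps}, and adding $M$ gives a perfect matching of $H$, a contradiction. \qed

\section{Concluding remarks}

As observed in \cite{ZZL}, Theorem~\ref{thm:stab} shows that $H^*$ is the only extremal $3$-graph for Theorem~\ref{thm:main} when $n$ is large. Unlike the bound itself, this uniqueness does not hold for all $n$. The ten triples
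\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246
\]
form a $5$-regular $3$-graph on six vertices with no two disjoint edges. It has $\sigma_2'=10=\sigma_2'(H^*)$. Any two of its vertices are adjacent, so it is not a subgraph of $H^*$.

Zhang, Zhao and Lu \cite{ZZL2} answered the following question affirmatively for large $n$, and Theorem~\ref{thm:main} does so whenever $n=3m$.

\begin{problem}
Let $m\ge1$ and $n\ge3m$ be arbitrary integers. Must every $3$-graph $H$ on $n$ vertices with no isolated vertex and with $\sigma_2'(H)>2(m-1)(n-1)$ have $m$ disjoint edges?
\end{problem}

\end{document}
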